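\documentclass{amsart}

\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\UHP}{\mathbb H}

\begin{document}
\title[A short proof of the Karafyllia--Ntalampekos bounds]{A short proof of the Karafyllia--Ntalampekos bounds for the Beurling--Ahlfors extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beurling--Ahlfors extension, dilatation, symmetric distortion, mapping of finite distortion, David homeomorphism}
\subjclass[2020]{Primary 30C62; Secondary 30C65.}

\begin{abstract}
For an arbitrary increasing homeomorphism of the real line, Karafyllia and Ntalampekos estimated the dilatation of the Beurling--Ahlfors extension from below by the symmetric distortion function and from above by an average of that function. We give a short proof of their theorem, with better constants, which uses neither case distinctions nor convexity. The argument yields a stronger, pointwise statement: the dilatation at a point is bounded linearly by three values of the symmetric distortion function. It follows that the two quantities satisfy the same integrability conditions for all increasing gauges, and not only for convex ones.
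\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Karafyllia and Ntalampekos \cite{KN}, which controls the distortion of the Beurling--Ahlfors extension when the boundary map need not be quasisymmetric. That theorem provides a criterion for a boundary map to extend to a \textit{David homeomorphism} \cite{David}, that is, a homeomorphism of exponentially integrable distortion. Such extensions are used in Complex Dynamics to pass from hyperbolic to parabolic systems; see \cite{LMMN}.

Let $h\colon\R\to\R$ be an increasing homeomorphism and let $\UHP$ be the upper half-plane. The \textit{symmetric distortion function} of $h$ is
$$\rho_h(x,y)=\max\left\{\frac{h(x+y)-h(x)}{h(x)-h(x-y)},\,\frac{h(x)-h(x-y)}{h(x+y)-h(x)}\right\},\quad (x,y)\in\UHP,$$
and $h$ is \textit{quasisymmetric} when this function is bounded. We write $H$ for the Beurling--Ahlfors extension of $h$ to $\UHP$ (defined in Section \ref{section:ba}) and
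$$K_h=\|DH\|^2/J_H$$
for its \textit{quasiconformal dilatation}. Here $\|\cdot\|$ is the operator norm and $J_H$ is the Jacobian.

We first review the earlier estimates. If $\rho_h$ is bounded by a constant $\varrho$, then $K_h$ is bounded, by the theorem of Beurling and Ahlfors \cite{BA}. Reed \cite{Reed} obtained the linear bound $8\varrho$, and Lehtinen \cite{Lehtinen} the bound $2\varrho$. Unbounded symmetric distortion was treated by J.~Chen, Z.~Chen, and He \cite{CCH} and by Zakeri \cite{Zakeri}, who assumed that $\rho_h$ has a suitable majorant depending on only one of the two variables. For arbitrary $h$, Z.~Chen proved the quadratic estimate
\begin{align}\label{chen}
K_h(x,y)\leq C\rho_h(x,y)\bigl(\rho_h(x+y/2,y/2)+\rho_h(x-y/2,y/2)\bigr),
\end{align}
while examples of Z.~Chen and He rule out the bound $K_h\leq C\rho_h$; see \cite[Section 1]{KN} for an account of these two results. Finally, Karafyllia and Ntalampekos \cite[Theorem 1.6]{KN} found a linear estimate that holds for every $h$:
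\begin{align}\label{kn}
\frac{\rho_h(x,y)}{4}\leq K_h(x,y)\leq C_0\max\left\{\rho_h(x,y),\,\frac{2}{y}\int_{-y/4}^{y/4}\rho_h(x+z,y-|z|)\,dz\right\},
\end{align}
with $C_0=50$.

Their proof expresses $K_h+1/K_h$ through a function of two parameters, whose convexity is verified by computing a Hessian. A case analysis, together with Jensen's inequality, places the parameters in one of three polygons, and the function is then estimated at the vertices. We replace all of this by adding two linear inequalities. In this way we obtain \eqref{kn} in the following stronger form, which is our main theorem.

\begin{theorem}\label{theorem:main}
Let $h\colon\R\to\R$ be an increasing homeomorphism and let $(x,y)\in\UHP$. Then for every $z\in(0,y/4]$ we have
\begin{align}\label{pointwise}
\frac{\rho_h(x,y)}{2}\leq K_h(x,y)\leq 3\rho_h(x,y)+\frac{y}{z}\max_{\pm}\rho_h(x\pm z,y-z).
\end{align}
Consequently, \eqref{kn} holds with $C_0=19$.
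\end{theorem}

The choice $z=y/4$ shows that no averaging is needed for a linear bound:
\begin{align}\label{threepoint}
K_h(x,y)\leq 7\max\bigl\{\rho_h(x,y),\,\rho_h(x+y/4,3y/4),\,\rho_h(x-y/4,3y/4)\bigr\}.
\end{align}
No such bound holds with the three points that appear in \eqref{chen}; see Remark \ref{remark:overlap}. From \eqref{threepoint} we obtain the next result, where $\sigma$ is the spherical measure.

\begin{theorem}\label{theorem:gauge}
For every increasing homeomorphism $h\colon\R\to\R$ and every non-decreasing function $\Phi\colon[0,\infty)\to[0,\infty)$ we have
$$\int_{\UHP}\Phi(\rho_h/14)\,d\sigma\leq\int_{\UHP}\Phi(K_h/7)\,d\sigma\leq 12\int_{\UHP}\Phi(\rho_h)\,d\sigma.$$
\end{theorem}

For convex $\Phi$, and with other constants, this is \cite[Theorem 1.7]{KN}. Exponential gauges $\Phi$ give the David extension criterion mentioned at the beginning. Section \ref{section:proof} contains the proof of Theorem \ref{theorem:main}, and Remark \ref{remark:credit} there lists the ingredients taken from earlier work. Theorem \ref{theorem:gauge} is deduced in Section \ref{section:consequences}.

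\bigskip

\section{Proof of the main theorem}\label{section:proof}

We compute the differential of the extension in Section \ref{section:ba} and estimate it in Section \ref{section:estimate}. Neither part relies on any cited result.

\subsection{The Beurling--Ahlfors extension}\label{section:ba}

For $(x,y)\in\UHP$ consider the left and right means
$$L(x,y)=\frac1y\int_{x-y}^{x}h(t)\,dt\quad\textrm{and}\quad R(x,y)=\frac1y\int_{x}^{x+y}h(t)\,dt,$$
which are $C^1$ functions because $h$ is continuous. The Beurling--Ahlfors extension, normalized as in \cite{KN}, is
$$H=\frac{R+L}{2}+i\,\frac{R-L}{2}.$$
Note that $(1+i)H=L+iR$. Post-composition with a similarity does not change the dilatation, so $K_h$ is also the dilatation of $L+iR$.

From now on we fix $(x,y)\in\UHP$. By differentiating $yL$ and $yR$ we find that the differential of $L+iR$ at $(x,y)$ is
$$\begin{pmatrix}L_x&L_y\\R_x&R_y\end{pmatrix}=\frac1y\begin{pmatrix}a&-p\\b&q\end{pmatrix},$$
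where
\begin{align*}
a&=h(x)-h(x-y), & p&=\frac1y\int_0^y\bigl(h(x-t)-h(x-y)\bigr)\,dt,\\
b&=h(x+y)-h(x), & q&=\frac1y\int_0^y\bigl(h(x+y)-h(x+t)\bigr)\,dt.
\end{align*}
As $t$ runs from $0$ to $y$, the first integrand decreases from $a$ to $0$ and the second one from $b$ to $0$. Hence $0<p<a$ and $0<q<b$. Moreover, for $0<s\leq y$, each integral is at least $s$ times the value of its integrand at $t=s$. That is,
\begin{align}\label{monotone}
h(x-s)-h(x-y)\leq\frac{y}{s}\,p\quad\textrm{and}\quad h(x+y)-h(x+s)\leq\frac{y}{s}\,q.
\end{align}

The determinant of the differential is $(aq+bp)/y^2>0$. The squared operator norm of a matrix is at least the squared length of its first column and at most the sum of the squares of its entries. Therefore,
\begin{align}\label{dilatation}
\frac{a^2+b^2}{aq+bp}\leq K_h(x,y)\leq\frac{a^2+b^2+p^2+q^2}{aq+bp}.
\end{align}

\subsection{Proof of Theorem \ref{theorem:main}}\label{section:estimate}

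Let $0<z\leq y/4$ and set
$$\rho=\rho_h(x,y)=\max\{a/b,\,b/a\}\quad\textrm{and}\quad m=\frac yz\max_{\pm}\rho_h(x\pm z,y-z).$$
Since $aq+bp\leq 2ab$, the first inequality of \eqref{dilatation} gives the lower estimate
$$K_h(x,y)\geq\frac{a^2+b^2}{2ab}\geq\frac{\rho}{2}.$$
The upper estimates take three steps.

\medskip
\noindent
\textit{Step 1:} We claim that
\begin{align}\label{linear}
a\leq 2p+mq\quad\textrm{and}\quad b\leq 2q+mp.
\end{align}
The intervals $[x-y+2z,x+z]$ and $[x+z,x+y]$ both have length $y-z$, and the first one contains $[x-y/2,x]$. So the definition of $\rho_h$ and \eqref{monotone} with $s=z$ give
$$h(x)-h(x-y/2)\leq\rho_h(x+z,y-z)\bigl(h(x+y)-h(x+z)\bigr)\leq mq.$$
In the same way, since $[x-z,x+y-2z]$ contains $[x,x+y/2]$, we have
$$h(x+y/2)-h(x)\leq\rho_h(x-z,y-z)\bigl(h(x-z)-h(x-y)\bigr)\leq mp.$$
Adding to these the respective inequalities of \eqref{monotone} with $s=y/2$, we obtain \eqref{linear}.

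\medskip
\noindent
\textit{Step 2:} We use, in this order, the inequalities $p<a$ and $q<b$, then \eqref{linear}, and then $a\leq\rho b$ and $b\leq\rho a$:
\begin{align*}
a^2+b^2+p^2+q^2&\leq a(a+p)+b(b+q)\\
&\leq a(3p+mq)+b(3q+mp)\\
&\leq(3\rho+m)(aq+bp).
\end{align*}
By \eqref{dilatation} we have $K_h(x,y)\leq 3\rho+m$, which proves \eqref{pointwise}.

\medskip
\noindent
\textit{Step 3:} It remains to average. By \eqref{pointwise}, for all $z\in(0,y/4]$ we have
$$z\bigl(K_h(x,y)-3\rho\bigr)\leq y\bigl(\rho_h(x+z,y-z)+\rho_h(x-z,y-z)\bigr).$$
We integrate in $z$ and divide by $\int_0^{y/4}z\,dz=y^2/32$, to get
$$K_h(x,y)\leq 3\rho_h(x,y)+16\cdot\frac2y\int_{-y/4}^{y/4}\rho_h(x+z,y-|z|)\,dz.$$
Thus \eqref{kn} holds with $C_0=3+16=19$.\qed

\begin{remark}\label{remark:credit}
The computation of the differential goes back to Beurling and Ahlfors \cite{BA}, whose parameters $\xi$ and $\eta$ are $q/b$ and $p/a$. The case $s=y/2$ of \eqref{monotone} is a standard device for quasisymmetric maps; compare \cite[Chapter IV]{Ahlfors}. The pair of adjacent intervals in Step 1 and the cut at $x-y/2$ are taken from \cite[Section 2.2]{KN}, which in turn builds on \cite{CCH}, and \eqref{linear} is the counterpart of the linear constraint on $(\xi,\eta)$ derived there. The simplification has two sources. First, \eqref{monotone} lets us work with one value of $z$ at a time, so Jensen's inequality is not needed. Second, when the two inequalities \eqref{linear} are added with weights $a$ and $b$, the coefficient of $m$ is exactly the determinant $aq+bp$. This removes the convex maximization and all the cases.
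\end{remark}

\begin{remark}\label{remark:overlap}
Step 1 needs the interval $[x-y+2z,x+z]$ to reach to the left of $x$. This fails for $z=y/2$, the value in \eqref{chen}, and then there is indeed no linear bound. Given $N>2$, let $g$ be an increasing homeomorphism of $[0,\infty)$ with
$$g(1/N)=1-1/N,\quad g(1/2)=N/(N+1),\quad\textrm{and}\quad g(1)=1.$$
Define $h(t)=Ng(t)$ and $h(-t)=-g(t)$ for $t\geq0$. Then $\rho_h(0,1)=\rho_h(\pm1/2,1/2)=N$. At the point $(0,1)$ we have $a=1$, $b=N$, $p=\int_0^1(1-g)\leq 2/N$, and $q=Np\leq2$. Hence $K_h(0,1)\geq N^2/4$ by \eqref{dilatation}.
\end{remark}

\bigskip

\section{Consequences of the main theorem}\label{section:consequences}

With \eqref{threepoint} in place of an average, integrability passes from $\rho_h$ to $K_h$ by a linear change of variables.

\begin{proof}[Proof of Theorem \ref{theorem:gauge}]
The first inequality holds because $\rho_h\leq 2K_h$. For the second one, let $f=\Phi(\rho_h)$ and $T_\pm(x,y)=(x\pm y/4,3y/4)$. Since $\Phi$ is non-negative and non-decreasing, \eqref{threepoint} yields
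$$\Phi(K_h/7)\leq f+f\circ T_++f\circ T_-.$$
Each map $T_\pm$ is linear, takes $\UHP$ onto itself, and has determinant $3/4$. For $w\in\UHP$ we have $|T_\pm w|\leq(1+\sqrt2/4)|w|\leq\sqrt2\,|w|$, so the spherical density $\lambda(w)=4(1+|w|^2)^{-2}$ satisfies $\lambda\leq4\,\lambda\circ T_\pm$. It follows that
$$\int_{\UHP}f\circ T_\pm\,d\sigma\leq4\int_{\UHP}(f\lambda)\circ T_\pm\,dxdy=\frac{16}{3}\int_{\UHP}f\,d\sigma.$$
Since $1+2\cdot16/3<12$, the theorem follows.
\end{proof}

\bigskip

\begin{thebibliography}{LMMN20}

\bibitem[Ahl06]{Ahlfors}
L.~V. Ahlfors, \textit{Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series, vol.~38, American Mathematical Society, Providence, RI, 2006.

\bibitem[BA56]{BA}
A.~Beurling and L.~Ahlfors, \textit{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[CCH96]{CCH}
J.~Chen, Z.~Chen, and C.~He, \textit{Boundary correspondence under $\mu(z)$-homeomorphisms}, Michigan Math. J. \textbf{43} (1996), 211--220.

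\bibitem[Dav88]{David}
G.~David, \textit{Solutions de l'\'equation de Beltrami avec $\|\mu\|_\infty=1$}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{13} (1988), 25--70.

\bibitem[KN21]{KN}
C.~Karafyllia and D.~Ntalampekos, \textit{Extension of boundary homeomorphisms to mappings of finite distortion} (2021), arXiv:2102.00049.

\bibitem[Leh83]{Lehtinen}
M.~Lehtinen, \textit{The dilatation of Beurling--Ahlfors extensions of quasisymmetric functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{8} (1983), 187--191.

\bibitem[LMMN20]{LMMN}
M.~Lyubich, S.~Merenkov, S.~Mukherjee, and D.~Ntalampekos, \textit{David extension of circle homeomorphisms, welding, mating, and removability} (2020), arXiv:2010.11256.

\bibitem[Ree66]{Reed}
T.~J. Reed, \textit{Quasiconformal mappings with given boundary values}, Duke Math. J. \textbf{33} (1966), 459--464.

\bibitem[Zak08]{Zakeri}
S.~Zakeri, \textit{On boundary homeomorphisms of trans-quasiconformal maps of the disk}, Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 241--260.

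\end{thebibliography}

\end{document}
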